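\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\Tf}{T_{\rm flat}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\HH}{{\cal H}}

\begin{document}

\centerline{\Large\bf An exact non-BPS bound for D branes on tori}
\vskip 1cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We derive from world-sheet unitarity an inequality between the tension and the R-R charges of an arbitrary static boundary state of type II string theory on a torus. It assumes neither linear gluing conditions nor space-time supersymmetry, it is exact in $\alpha'$, and it is stronger than the BPS bound. It implies that a tachyon-free pair of rotated or magnetized branes is at least as light as any boundary state with the same charges. On $T^6$ it gives, for every charge, a closed lower bound on the tension which is asymptotically attained. We also show that on $T^6$ a large enough number of copies of any elementary non-BPS brane is heavier than a superposition of flat BPS branes with the same charges.
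\end{abstract}

\section{Introduction}

D$p$-branes are the sources of the R-R fields of type II string theory~\cite{POL}. At weak coupling a brane is specified by a boundary state, whose overlaps with the massless closed string states give its tension and its charges. The boundary states of branes that are boosted, rotated or carry a constant gauge field are reviewed in Ref.~\cite{DL}. We will call these branes flat. They obey the linear gluing conditions
\begin{equation}
\left(\alpha^i_n+M^{ij}\widetilde\alpha^j_{-n}\right)\ket{B,\eta}=0~,\qquad
\left(\psi^i_r-i\eta M^{ij}\widetilde\psi^j_{-r}\right)\ket{B,\eta}=0~,
\label{glue}
\end{equation}
with $M$ orthogonal, and they reproduce the Dirac-Born-Infeld (DBI) and Wess-Zumino couplings. Ref.~\cite{DL} also reviews Sen's non-BPS particle of type I theory~\cite{SEN}, whose stability is checked by showing that its open strings contain no tachyon.

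The absence of tachyons is a test against small perturbations. To know whether a configuration is the lightest one with its charges, we must compare it with all boundary states. These have not been classified, and many of them violate eq.(\ref{glue}). Unstable examples were constructed in Ref.~\cite{GR}, and stable ones, both BPS and non-BPS, in Ref.~\cite{SV}. To our knowledge, the only lower bound in terms of the R-R charges that has been established for all of them is the BPS bound~\cite{WO}. It cannot prove that a non-supersymmetric configuration is minimal.

More is known for classical submanifolds, whose volume is bounded by calibrations~\cite{HL}. In particular the angle theorem, conjectured by Morgan and proved by Nance~\cite{NANCE} and Lawlor~\cite{LAWLOR}, decides when a pair of planes minimizes volume. It was applied to branes in Ref.~\cite{AFS}, and its criterion is known to coincide with the absence of a tachyon~\cite{DOUGLAS,RAB}. Calibrations have been extended to the DBI action~\cite{KMS} and used to study non-supersymmetric vacua~\cite{MT}. These arguments compare smooth branes at lowest order in derivatives. They do not cover non-abelian configurations, tachyon condensates or branes of string size, and a non-supersymmetric calibration has no evident protection against $\alpha'$ corrections.

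In this paper we prove such bounds directly for boundary states. The starting point is that the world-sheet fermions generate a Clifford algebra on the Ramond open string states even when they obey no gluing condition. This leads to the inequality (\ref{main}), from which we obtain three results.
\begin{enumerate}
\item On $T^d$ with $d\le 8$, if two stacks of flat branes have no tachyon when brought into contact, then no boundary state with the same charges is lighter. For instance, D0 and D6 charges require a mass $m_0+m_6$, while the BPS bound is only $\sqrt{m_0^2+m_6^2}$.
\item On $T^6$, every boundary state with charge $Q$ has tension at least $\Tf(Q)$, given in eqs.(\ref{bpsregion}) and (\ref{closed}). For every $Q$ and all values of the moduli, this bound is approached by superpositions of flat branes with charge a large multiple of $Q$.
\item On $T^6$, an elementary brane can saturate this bound only if it is BPS.
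\end{enumerate}
All statements refer to the disk level, and use the standard axioms of boundary conformal field theory listed in sect.~\ref{zero}. We consider static branes without electric fields.

The paper is organized as follows. In sect.~\ref{flat} we describe the flat branes and define $\Tf$. In sect.~\ref{zero} we derive the basic inequality. Sect.~\ref{pairs} applies it to pairs of branes and sect.~\ref{six} to arbitrary charges on $T^6$. In sect.~\ref{stab} we study the case of equality and discuss what remains open. The Appendix contains our $\gamma$ matrices and a convexity argument.

\section{Flat branes and their superpositions}
\label{flat}

In this section we write the couplings of the flat branes in a form that extends to general boundary states. We compactify on a torus of dimension $d=2n\le 8$, with arbitrary constant metric and $B$ field. Odd dimensions are included by compactifying one more direction. Along the non-compact directions we impose fixed Neumann or Dirichlet conditions, and $T$ denotes the tension along the Neumann ones, or the mass for a particle. After a T-duality, if needed, the theory contains branes that fill the torus.

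Let $\gamma^i$ be the hermitian Dirac matrices of $SO(d)$, acting on the spinor space ${\mathbb S}={\mathbb C}^{2^n}$. We collect the R-R charges, in units of tension, into a real combination $Q$ of even products of the $\gamma^i$. For a brane filling the torus with ${\cal F}=B+2\pi\alpha'F$, the boundary state gives~\cite{CLNY,DL}
\begin{equation}
T\propto\sqrt{\det(1+{\cal F})}~,\qquad Q=Tq~,\qquad
q=\frac{;e^{-\frac12{\cal F}_{ij}\gamma^i\gamma^j};}{\sqrt{\det(1+{\cal F})}}~,
\label{flatq}
\end{equation}
where the semicolons denote antisymmetrization of the indices. The matrix $q$ belongs to $Spin(d)$ and is a lift of the gluing matrix:
\begin{equation}
q^\dagger\gamma^i q=M^{ij}\gamma^j~,\qquad M=(1-{\cal F})(1+{\cal F})^{-1}~.
\label{lift}
\end{equation}
Every other flat BPS brane also has $q=Q/T\in Spin(d)$, and an antibrane has the opposite $q$.

In a superposition both tensions and charges add. We therefore define
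\begin{equation}
\Tf(Q)=\min\Big\{\sum_a t_a~:~Q=\sum_a t_aq_a~,~~t_a\ge0~,~~q_a\in Spin(d)\Big\}~.
\label{tflat}
\end{equation}
This is a norm, whose unit ball is the convex hull of $Spin(d)$.

Charge quantization becomes irrelevant for large multiples of $Q$. Stacks of branes realize any flux $F$ that is rational in a lattice basis, so the matrices $q$ of the actual flat branes are dense in $Spin(d)$. Given an integral $Q$, approximate each term $t_aq_a$ of an optimal decomposition by a positive rational multiple of the charge of a flat brane. The remainder is a small rational vector. It is therefore a combination, with small rational coefficients, of a fixed basis of flat brane charges, where negative coefficients represent antibranes. Clearing denominators, we find for every $\epsilon>0$ an integer $k$ and a superposition of flat BPS branes with
\begin{equation}
\mbox{charge}=kQ~,\qquad \mbox{tension}\le k\,\big(\Tf(Q)+\epsilon\big)~.
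\label{approx}
\end{equation}

The BPS bound is $T\ge\|Q\|$, where $\|Q\|$ is the largest singular value of $Q$, and clearly $\Tf(Q)\ge\|Q\|$. For $d\le5$ the two norms agree, because $Spin(d)$ is then the whole unitary group of the even Clifford algebra. For $d=6$ that unitary group is $U(4)$, whereas $Spin(6)=SU(4)$. There is then a gap between the two norms, and we must decide whether a boundary state can lie inside it.

\section{Fermionic zero modes of a general boundary state}
\label{zero}

We now drop eq.(\ref{glue}) and allow an arbitrary conformal boundary condition along the torus, elementary or not. We use only the following standard properties~\cite{CARDY}.
\begin{itemize}
\item[(a)] The open strings with both ends on the brane form Hilbert spaces $\HH_{NS}$ and $\HH_R$. They carry unitary representations of the M\"obius algebra with $H=L_0\ge0$. The identity operator gives an invariant unit vector $\Omega\in\HH_{NS}$, so that all correlators are divided by the empty disk amplitude.
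\item[(b)] The bulk fields keep their operator product expansions, and they commute or anticommute at spacelike separation on the strip.
\item[(c)] The boundary state is GSO invariant. Hence the cut of a left spin field $S_\alpha$ and that of a right spin field $\widetilde S_\alpha$ have the same effect $\eta\to-\eta$ on the boundary, and both fields map $\HH_{NS}$ to the same space $\HH_R$.
\item[(d)] The tension is proportional to the empty disk amplitude~\cite{HKMS}. The R-R charges are real, and are given by the disk amplitudes of the R-R ground states $S\widetilde S$.
\end{itemize}
We keep the notation $q=Q/T$, although $q$ need no longer be unitary.

A correlator containing only left-moving fields is the same as on the sphere. To see this, map to the disk and expand the product of the fields around its center. Every term except the identity has non-zero spin, and drops out by rotation invariance. The same holds for right-moving fields.

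Let us define two maps from ${\mathbb S}$ to $\HH_R$ by
\begin{equation}
V_L\ket\alpha=S_\alpha(0)\,\Omega~,\qquad V_R\ket\alpha=\widetilde S_\alpha(0)\,\Omega~.
\end{equation}
Their images have energy $h=d/16$. By the previous remark both maps are isometries. The mixed two-point function $\langle S^\dagger(z)\widetilde S(\bar w)\rangle$ is fixed by M\"obius invariance in terms of its value at $w=z$, which is the R-R one-point function. We choose the bases so that $V_R=V_L$ for the brane that fills the torus with ${\cal F}=0$. Then
\begin{equation}
V_L^\dagger V_L=V_R^\dagger V_R=1~,\qquad V_L^\dagger V_R=q~.
\label{gram}
\end{equation}
The part of $V_R$ orthogonal to $V_L$ is
\begin{equation}
W=V_R-V_Lq~,\qquad V_L^\dagger W=0~,\qquad W^\dagger W=1-q^\dagger q~.
\label{wdef}
\end{equation}
The positivity of $W^\dagger W$ is the usual BPS bound.

To go further we use the left-moving fermions. On the Lorentzian strip $0<\sigma<\pi$ they depend only on $u=\tau+\sigma$, and $e^{iHa}\psi^i(u)e^{-iHa}=\psi^i(u+a)$. Without a gluing condition we cannot assume that $\psi^i(u)$ is periodic, so it has no mode expansion. However, any separation $0<\Delta u<2\pi$ is realized by two spacelike separated points of the strip: it is enough to take $\Delta u/2<\Delta\sigma<\pi$ and $\Delta\tau=\Delta u-\Delta\sigma$. Property (b) then gives
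\begin{equation}
\{\psi^i(u),\psi^j(u')\}=2\pi\,\delta^{ij}\,\delta(u-u')~,\qquad |u-u'|<2\pi~.
\label{car}
\end{equation}
It follows that the fermions smeared over $(0,2\pi)$ are bounded operators, and that they extend by continuity to all square integrable test functions on this interval. In particular the hermitian operators
\begin{equation}
\Gamma^i=\frac{\sqrt2}{2\pi}\int_0^{2\pi}du\,\psi^i(u)
\qquad\mbox{satisfy}\qquad \{\Gamma^i,\Gamma^j\}=2\delta^{ij}
\label{Gamma}
\end{equation}
on $\HH_R$. They need not commute with $H$. But between two states of equal energy the matrix element of $\psi^i(u)$ does not depend on $u$. The matrix elements of $\Gamma^i$ between such states are therefore $\sqrt2$ times three-point coefficients.

For two left spin fields this three-point function is purely left-moving, and gives $V_L^\dagger\Gamma^iV_L=\gamma^i$. Since $\Gamma^i$ and $\gamma^i$ are both unitary, the map $\Gamma^iV_L-V_L\gamma^i$ has zero norm:
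\begin{equation}
\Gamma^iV_L=V_L\gamma^i~.
\label{left}
\end{equation}

For two right spin fields we need $\langle\widetilde S^\dagger\,\psi^i\,\widetilde S\rangle$. Replace the two spin fields by their operator product. It contains only right-moving fields built from $\widetilde\psi$, which we arrange in M\"obius families. By M\"obius invariance, $\psi^i$ has a non-zero two-point function only with families whose primary has weight $1/2$. The only such primaries are the $\widetilde\psi^j$. The three-point function is thus linear in the matrix $M^{ij}$ of two-point coefficients $\langle\psi^i\widetilde\psi^j\rangle$. The coefficients of this linear relation are bulk data, and do not depend on the boundary state. We can read them from the brane with $M=1$ and $V_R=V_L$, and we get
\begin{equation}
V_R^\dagger\Gamma^iV_R=M^{ij}\gamma^j~.
\label{right}
\end{equation}
The matrix $M$ is real, because the left hand side is hermitian. It is the coupling of the brane to the internal graviton and Kalb-Ramond fields, divided by the tension. It need not be orthogonal.

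Combining eqs.(\ref{gram}), (\ref{left}) and (\ref{right}) we find
\begin{equation}
W^\dagger\Gamma^iW=M^{ij}\gamma^j-q^\dagger\gamma^iq~.
\end{equation}
Since $\Gamma^i$ is unitary, the Schwarz inequality and eq.(\ref{wdef}) give, for all spinors $x$ and $y$,
\begin{equation}
\big|\bra x\,M^{ij}\gamma^j-q^\dagger\gamma^iq\,\ket y\big|^2\le
\bra x1-q^\dagger q\ket x\;\bra y1-q^\dagger q\ket y~.
\label{main}
\end{equation}
This is our basic inequality. It replaces eq.(\ref{lift}) for a general boundary state. It is covariant under independent rotations of the left and right fermions, $q\to g_1qg_2$ with $g_1,g_2\in Spin(d)$, and under a common reflection.

We will use it when $q$ is diagonal in the weight basis $\ket s$, $s=(s_1,\ldots,s_n)$, $s_j=\pm1$, described in the Appendix. Call its entries $z_s$, and set $r_s=\sqrt{1-|z_s|^2}$. The reality of the charges implies $z_{-s}=\bar z_s$. Let $s$ and $s'$ differ only in the $j$-th entry, with $s_j=+1$. Taking $i=2j-1$, $x=\ket s$ and $y=\ket{s'}$ in eq.(\ref{main}), and using eq.(\ref{elements}), we get
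\begin{equation}
|m_j-\bar z_sz_{s'}|\le r_s\,r_{s'}~,\qquad m_j=M^{2j-1,2j-1}-iM^{2j-1,2j}~.
\label{edge}
\end{equation}
The choice $i=2j$ gives the same inequality with another number $m_j'$ in place of $m_j$. The same $m_j$ appears for all pairs $(s,s')$ that differ in the $j$-th entry. Eliminating it therefore constrains the charges alone.

\section{Rotated and magnetized pairs of branes}
\label{pairs}

In this section we consider two stacks of flat BPS branes, with charges $Q_1=T_1q_1$ and $Q_2=T_2q_2$, and we take $n\ge2$. Using the covariance of eq.(\ref{main}) we can write
\begin{equation}
q_1=g(-\theta/2)~,\qquad q_2=g(\theta/2)~,\qquad
g(\alpha)=\prod_{j=1}^n e^{\alpha_j\gamma^{2j-1}\gamma^{2j}}~.
\end{equation}
For rotated branes the $\theta_j$ are the geometrical angles. We may permute them, change their signs, and shift any two of them by $\pi$. We can thus arrange that
\begin{equation}
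\theta_1\ge\theta_2\ge\cdots\ge\theta_n\ge0~,\qquad \theta_1+\theta_2\le\pi~.
\label{alcove}
\end{equation}
We set $\theta_j=0$ for $n<j\le4$. When the branes are in contact, the lightest NS string between them has mass squared $(\theta_2+\theta_3+\theta_4-\theta_1)/2\pi\alpha'$~\cite{BDL,RAB}. There is no tachyon precisely when
\begin{equation}
\theta_1\le\theta_2+\theta_3+\theta_4~.
\label{notach}
\end{equation}

Assume eq.(\ref{notach}), and let $T$ be the tension of any boundary state with charge $k(Q_1+Q_2)$, $k>0$. Its matrix $q$ is diagonal, with
\begin{equation}
\re z_s=x\cos\phi_s~,\qquad \phi_s=\frac12\sum_js_j\theta_j~,\qquad x=\frac{k(T_1+T_2)}{T}~.
\end{equation}
We want to show that $x\le1$. Choose $s$ and $s'$ differing only in the first entry, so that
\begin{equation}
\phi_s=\frac{\omega+\theta_1}{2}~,\qquad\phi_{s'}=\frac{\omega-\theta_1}{2}~,\qquad
\omega=\sum_{j\ge2}s_j\theta_j~.
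\end{equation}
For real $a,b,c$, consider the vector $aV_L\ket s+bV_R\ket s+c\,\Gamma^1V_R\ket{s'}$ of $\HH_R$. By eqs.(\ref{gram}), (\ref{left}) and (\ref{right}), its squared norm is
\begin{equation}
a^2+b^2+c^2+2ab\,\re z_s+2ac\,\re z_{s'}+2bc\,\re m_1\ge0~.
\label{norm}
\end{equation}
We take $a=\sin\theta_1$, $b=\sin\phi_{s'}$ and $c=-\sin\phi_s$. These satisfy
\begin{equation}
b\cos\phi_s+c\cos\phi_{s'}=-a~,\quad b^2+c^2=a^2-2bc\cos\theta_1~,\quad
2bc=\cos\omega-\cos\theta_1~.
\end{equation}
Eq.(\ref{norm}) then becomes
\begin{equation}
2\sin^2\theta_1\,(1-x)\ge(\cos\theta_1-\cos\omega)\,(\re m_1-\cos\theta_1)~.
\label{key}
\end{equation}

We are still free to choose $\omega$. Consider the two values $\omega_\pm=\theta_2\pm\theta_3+\theta_4$. Eq.(\ref{alcove}) gives $0\le\omega_-\le\theta_1$, and also
\begin{equation}
\omega_+=\omega_-+2\theta_3\le\theta_1+2(\pi-\theta_1)=2\pi-\theta_1~.
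\end{equation}
Eq.(\ref{notach}) says that $\omega_+\ge\theta_1$. Hence
\begin{equation}
\cos\omega_+\le\cos\theta_1\le\cos\omega_-~.
\end{equation}
Whatever the value of $m_1$, one of the two choices makes the right hand side of eq.(\ref{key}) non-negative. This proves $x\le1$ when $0<\theta_1<\pi$. If $\theta_1=0$ the branes are parallel, and $x\le1$ is the BPS bound. The value $\theta_1=\pi$ is excluded by eqs.(\ref{alcove}) and (\ref{notach}). We have obtained
\begin{equation}
T\ge k\,(T_1+T_2)~.
\label{pairbound}
\end{equation}

The condition (\ref{notach}) cannot be weakened. This is the analogue of Lawlor's half of the angle theorem, and it can be seen as follows. Suppose that $\Tf(Q_1+Q_2)=T_1+T_2$. Since $\Tf$ is a norm, there is a real linear function $\Phi$ with $|\Phi|\le1$ on $Spin(d)$ and $\Phi(q_1)=\Phi(q_2)=1$. Set $f(\alpha)=\Phi(q_1g(\alpha))$, so that $f(0)=f(\theta)=1$. As a function of a single $\alpha_j$, $f$ has the form $r\cos(\alpha_j-\delta)$ with $0\le r\le1$. Therefore $\arccos f$ changes at most by the change in $\alpha_j$. Moreover, since $f$ has its maximum at $\theta$, we have $f(\alpha_1,\theta_2,\ldots,\theta_n)=\cos(\alpha_1-\theta_1)$. These two facts give
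\begin{equation}
\theta_1=\arccos f(0,\theta_2,\ldots,\theta_n)\le\theta_2+\cdots+\theta_n~.
\end{equation}
So in the presence of a tachyon $\Tf(Q_1+Q_2)<T_1+T_2$, and eq.(\ref{approx}) provides a lighter superposition for some $k$.

We conclude that {\it a pair of flat branes, together with all its multiples, has the least tension among all boundary states with the same charges if and only if it has no tachyon at contact}.

As an example, take D0 and D6 branes on $T^6$ with $B=0$, of total masses $m_0$ and $m_6$. The three angles equal $\pi/2$, and eq.(\ref{pairbound}) gives $T\ge m_0+m_6$. This applies to every exact solution with these charges, including any that may correspond to the non-abelian configurations of Ref.~\cite{TAYLOR}. With a $B$ field, the sum of the two masses remains the minimum up to the wall where the tachyon appears, which is where the BPS bound state of Ref.~\cite{WITTEN} forms.

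\section{Boundary states on the six-torus}
\label{six}

For $d=6$ we can treat all charges. On the two chiralities $Q$ acts as a complex $4\times4$ matrix $Z$ and as its conjugate. The $32$ real parameters of $Z$ are the R-R charges. Its singular values $\rho_1\ge\rho_2\ge\rho_3\ge\rho_4$ are the absolute values of the four central charges of the ${\cal N}=8$ theory, and the BPS bound reads $T\ge\rho_1$.

With two $SU(4)$ rotations, which preserve the $\rho_a$ and $\det Z$, we make $Z/T$ diagonal. Its entries $z_1,\ldots,z_4$ correspond to the weights $(+++)$, $(+--)$, $(-+-)$ and $(--+)$. For $j=1$ the product $\bar z_sz_{s'}$ equals either $\bar z_1\bar z_2$ or $z_3z_4$, and eq.(\ref{edge}) gives
\begin{equation}
|m_1-\bar z_1\bar z_2|\le r_1r_2~,\qquad|m_1-z_3z_4|\le r_3r_4~.
\label{discs}
\end{equation}
These two discs must intersect:
\begin{equation}
|z_1z_2-\bar z_3\bar z_4|\le r_1r_2+r_3r_4~.
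\label{four}
\end{equation}
Let $e_k$ be the elementary symmetric polynomials in the $\rho_a^2$. After squaring and multiplying by $T^4$, eq.(\ref{four}) becomes
\begin{equation}
2T^4-e_1T^2+2\,\re\det Z+2\sqrt{\textstyle\prod_a(T^2-\rho_a^2)}\ \ge\ 0~.
\label{sym}
\end{equation}
This is symmetric in the four entries, so $j=2$ and $j=3$ give the same condition.

In the Appendix we show that eq.(\ref{four}), together with $|z_a|\le1$, places ${\rm diag}(z_a)$ in the convex hull of $SU(4)$.\footnote{The corresponding classical problem, the description of the calibrations on ${\mathbb R}^6$, was solved in Ref.~\cite{DHM}. What is new here is that the bound holds for arbitrary boundary states.} Therefore {\it every boundary state on $T^6$ satisfies}
\begin{equation}
T\ge\Tf(Q)~.
\label{t6}
\end{equation}
By eq.(\ref{approx}), no stronger bound that is homogeneous in the charges can hold. Equivalently, the infimum of $T/k$ over all boundary states with charge $kQ$, and over all $k$, is exactly $\Tf(Q)$.

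Let us now compute $\Tf$. Any convex combination $q=\sum_ap_aq_a$ of elements of $Spin(6)$ satisfies eq.(\ref{main}), since eqs.(\ref{gram}), (\ref{left}) and (\ref{right}) hold with $V_L=\oplus\sqrt{p_a}\,1$, $V_R=\oplus\sqrt{p_a}\,q_a$ and $\Gamma^i=\oplus\gamma^i$. So $\Tf$ is the smallest $T\ge\rho_1$ that obeys eq.(\ref{sym}). Setting $T=\rho_1$ we find that
\begin{equation}
\Tf=\rho_1\qquad\mbox{if and only if}\qquad
2\,\re\det Z\ge\rho_1^2\,(\rho_2^2+\rho_3^2+\rho_4^2-\rho_1^2)~.
\label{bpsregion}
\end{equation}
This inequality is thus a necessary condition for the existence of a BPS boundary state with charge $Q$.

Suppose that it fails. Then $p(y)=2y^2-e_1y+2\,\re\det Z$ is negative at $y=\rho_1^2$, and its larger root $y_0$ exceeds $\rho_1^2$. For $\rho_1^2\le y\le y_0$, eq.(\ref{sym}) with $T^2=y$ is equivalent to $G(y)\le0$, where
\begin{equation}
G(y)=p(y)^2-4\prod_a(y-\rho_a^2)=I_4\,y^2+4Ay-4(\im\det Z)^2~.
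\end{equation}
The coefficients are
\begin{equation}
I_4=e_1^2-4e_2+8\,\re\det Z~,\qquad A=e_3-e_1\,\re\det Z~,
\end{equation}
and $I_4$ is the quartic invariant of $E_7$~\cite{KK}. We have $G(0)\le0$, $G(\rho_1^2)>0$ and $G(y_0)<0$. It follows that $I_4<0$, and that $\Tf^2$ is the larger root of $G$:
\begin{equation}
\Tf^2=\frac{2}{|I_4|}\left(A+\sqrt{A^2+I_4\,(\im\det Z)^2}\right)~.
\label{closed}
\end{equation}

As a check, take D0 and D6 charges at $B=0$, for which $Z=(m_6+im_0)\,1$. Then
\begin{equation}
I_4=-64m_0^2m_6^2~,\quad A=32m_0^2m_6^2(m_0^2+m_6^2)~,\quad\im\det Z=4m_0m_6(m_6^2-m_0^2)~,
\end{equation}
and eq.(\ref{closed}) gives $\Tf=m_0+m_6$, in agreement with sect.~\ref{pairs}. For $m_0=m_6$ this is $\sqrt2$ times the BPS bound. No larger ratio occurs, because eq.(\ref{four}) always holds when all $|z_a|^2\le1/2$.

In conclusion, eq.(\ref{t6}) is strictly stronger than the BPS bound in the whole open region of charges and moduli where the inequality in eq.(\ref{bpsregion}) fails.

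\section{Stability of non-BPS states}
\label{stab}

In this section we ask when eq.(\ref{t6}) can be saturated. We call a brane elementary if $\Omega$ is the only state of weight zero in $\HH_{NS}$.\footnote{The unstable D branes have an extra GSO-odd state of weight zero. They have $Q=0$, so for them the conclusion $T>\Tf(Q)$ is trivial.} Suppose that an elementary brane has $T=\Tf(Q)>\rho_1$. We will reach a contradiction.

All the $r_a$ are positive, so the image ${\cal V}$ of $W$ is not zero. Moreover eq.(\ref{sym}) holds with equality. The two discs in eq.(\ref{discs}) then touch at a single point, and the same is true for $j=2,3$. Hence all the inequalities (\ref{edge}) are saturated, both for $m_j$ and for $m_j'$. Equality in the Schwarz inequality means that $\Gamma^{2j-1}$ and $\Gamma^{2j}$ exchange the lines spanned by $W\ket s$ and $W\ket{s'}$. Thus ${\cal V}$ is invariant under all the $\Gamma^i$.

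Let $\chi$ be a non-zero vector of ${\cal V}$. Both $\chi$ and $\Gamma^i\chi$ have energy $3/8$, so
\begin{equation}
\frac{\sqrt2}{2\pi}\int_a^{a+2\pi}du\,\psi^i(u)\,\chi=e^{iHa}\,\Gamma^i\,e^{-iHa}\chi=\Gamma^i\chi
\end{equation}
for every $a$. Differentiating with respect to $a$, we see that $\psi^i(u)\chi$ is periodic in $u$. Now define
\begin{equation}
\psi^i_m=\frac1{2\pi}\int_0^{2\pi}du\,e^{imu}\,\psi^i(u)~.
\end{equation}
By eq.(\ref{car}) these operators obey the usual anticommutation relations. By periodicity, $\psi^i_m\chi$ has energy $3/8-m$, and so it vanishes for $m\ge1$. The correlators of the $\psi^i(u)$ in the state $\chi$, for $0<u<2\pi$, are therefore those of an ordinary Ramond ground state.

The operator product of two left spin fields contains only fields built from $\psi$. Consequently $\bra\chi S^\dagger(z')S(z)\ket\chi$ is the same function as in the chiral theory of six free fermions. In that theory a suitable component $S$ takes a Ramond ground state to a vector with a non-zero part of weight zero. The correlator determines the norm of the part of each weight, so the same is true of $S(z)\chi\in\HH_{NS}$. But this vector is orthogonal to $\Omega$, because $V_L^\dagger\chi=0$. We have found a second state of weight zero, and the brane is not elementary.

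We conclude that {\it every elementary non-BPS brane on $T^6$ has $T>\Tf(Q)$}. By eq.(\ref{approx}), a suitable number of copies of it is heavier than a superposition of flat BPS branes with the same total charge. Such a brane can be absolutely stable at the disk level only as an effect of charge quantization. The type I particle, which is stable alone but can annihilate in pairs, shows the same behaviour. In particular, no elementary D0-D6 boundary state exists at $B=0$ even at threshold.

Two questions are left open. First, our bounds involve only the real R-R charges. They give no information on torsion charges, such as that of the type I particle itself.

Second, for $d=7,8$ we have proved eq.(\ref{main}) for all charges, but we have shown $T\ge\Tf$ only for the charges of tachyon-free pairs. A full extension would need a further ingredient, since we have used neither the bosonic coordinates nor world-sheet supersymmetry. Indeed, the theory of seven free fermions contains $(G_2)_1$ times the tricritical Ising model~\cite{SHV}. Acting on the Neumann boundary condition with the Fibonacci defect line~\cite{PZ} of the latter gives $q=1$ on the $G_2$ singlet spinor and $q=-(3-\sqrt5)/2$ on the other seven. This $q$ is not in the convex hull of $Spin(7)$. A convex decomposition could involve only elements of $G_2$, whose trace in the ${\bf 7}$ is at least $-2$. This boundary condition is not superconformal, and so it is not a string background. Whether a superconformal boundary state on $T^7$ or $T^8$ can have $T<\Tf$ is not decided by our argument.

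\appendix
\section*{Appendix}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

We use the matrices
\begin{equation}
\gamma^{2j-1}=\sigma_3^{\otimes(j-1)}\otimes\sigma_1\otimes1^{\otimes(n-j)}~,\qquad
\gamma^{2j}=\sigma_3^{\otimes(j-1)}\otimes\sigma_2\otimes1^{\otimes(n-j)}~,
\end{equation}
so that $\gamma^{2j-1}\gamma^{2j}\ket s=is_j\ket s$. A diagonal element of the real Clifford algebra is a real polynomial in these products, and this gives $z_{-s}=\bar z_s$. If $s$ and $s'$ differ only in the $j$-th entry, with $s_j=+1$, the only $\gamma$ matrices that connect them are
\begin{equation}
\bra s\gamma^{2j-1}\ket{s'}=\varepsilon~,\qquad\bra s\gamma^{2j}\ket{s'}=-i\varepsilon~,\qquad
\varepsilon=\prod_{k<j}s_k~.
\label{elements}
\end{equation}

We now prove the statement used in sect.~\ref{six}. Let $|z_a|\le1$, and assume eq.(\ref{four}). We can then choose a number $m$ with
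\begin{equation}
|m-z_1z_2|\le r_1r_2~,\qquad|\bar m-z_3z_4|\le r_3r_4~.
\end{equation}
By the first inequality there are unit vectors $v_1,v_2,v_3$ with $\langle v_1|v_2\rangle=z_1$, $\langle v_2|v_3\rangle=z_2$ and $\langle v_1|v_3\rangle=m$. Indeed, the components of $v_1$ and $v_3$ orthogonal to $v_2$ have lengths $r_1$ and $r_2$, and their scalar product must be $m-z_1z_2$. The second inequality gives in the same way a triple $v_3,v_4,v_1$, with $\langle v_3|v_1\rangle=\bar m$. Joining the two triples along $v_1$ and $v_3$, we obtain unit vectors in ${\mathbb C}^4$ with
\begin{equation}
z_a=\langle v_a|v_{a+1}\rangle~,\qquad v_5=v_1~.
\end{equation}

If the $v_a$ are multiples of a single vector, the $z_a$ are phases with product one, and they define an element of $SU(4)$. Since a compact convex set is determined by the maxima of linear functions, it is enough to show that the maximum of
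\begin{equation}
E=\re\sum_{a=1}^4c_a\langle v_a|v_{a+1}\rangle
\end{equation}
over unit vectors is attained on such a configuration, for any complex $c_a$. By continuity we may take all $c_a\ne0$. By changing the phases of the $v_a$ we may also take $c_1,c_2,c_3$ real. At a maximum we have
\begin{equation}
c_av_{a+1}+\bar c_{a-1}v_{a-1}=\lambda_av_a~,
\end{equation}
with real Lagrange multipliers $\lambda_a$. The equations with $a=2,3$ express $v_3$ and $v_4$ as real linear combinations of $v_1$ and $v_2$.

If $v_1$ and $v_2$ are proportional, all four vectors are proportional and we are done. Otherwise the equation with $a=1$ shows that $\bar c_4v_4$ is also a real combination of $v_1$ and $v_2$, so $c_4$ is real. In this case $E$ depends only on the real parts of the scalar products, and the four vectors lie in a real two-plane. Mapping this plane isometrically onto ${\mathbb C}$ replaces the $v_a$ by phases without changing $E$. This completes the proof.

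\begin{thebibliography}{99}
\bibitem{POL} J. Polchinski, Phys. Rev. Lett. {\bf 75} (1995) 4724.
\bibitem{DL} P. Di Vecchia and A. Liccardo, {\it D branes in string theories, II}, hep-th/9912275.
\bibitem{SEN} A. Sen, {\it Non-BPS states and branes in string theory}, hep-th/9904207.
\bibitem{GR} M. R. Gaberdiel and A. Recknagel, {\it Conformal boundary states for free bosons and fermions}, hep-th/0108238.
\bibitem{SV} M. Schnabl and J. Vo\v{s}mera, {\it Gepner-like boundary states on $T^4$}, arXiv:1903.00487.
\bibitem{WO} E. Witten and D. Olive, Phys. Lett. {\bf B78} (1978) 97.
\bibitem{HL} R. Harvey and H. B. Lawson, Acta Math. {\bf 148} (1982) 47.
\bibitem{NANCE} D. Nance, Math. Ann. {\bf 279} (1987) 161.
\bibitem{LAWLOR} G. Lawlor, Invent. Math. {\bf 95} (1989) 437.
\bibitem{AFS} B. S. Acharya, J. M. Figueroa-O'Farrill and B. Spence, {\it Branes at angles and calibrated geometry}, hep-th/9803260.
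\bibitem{DOUGLAS} M. R. Douglas, {\it Topics in D-geometry}, hep-th/9910170.
\bibitem{RAB} R. Rabad\'an, {\it Branes at angles, torons, stability and supersymmetry}, hep-th/0107036.
\bibitem{KMS} P. Koerber, {\it Stable D-branes, calibrations and generalized Calabi-Yau geometry}, hep-th/0506154; L. Martucci and P. Smyth, {\it Supersymmetric D-branes and calibrations on general N=1 backgrounds}, hep-th/0507099.
\bibitem{MT} V. Menet and A. Tomasiello, {\it Stability of non-supersymmetric vacua from calibrations}, arXiv:2507.02787.
\bibitem{CLNY} C. G. Callan, C. Lovelace, C. R. Nappi and S. A. Yost, Nucl. Phys. {\bf B308} (1988) 221.
\bibitem{CARDY} J. L. Cardy, Nucl. Phys. {\bf B324} (1989) 581; J. L. Cardy and D. C. Lewellen, Phys. Lett. {\bf B259} (1991) 274.
\bibitem{HKMS} J. A. Harvey, S. Kachru, G. Moore and E. Silverstein, {\it Tension is dimension}, hep-th/9909072.
\bibitem{BDL} M. Berkooz, M. R. Douglas and R. G. Leigh, {\it Branes intersecting at angles}, hep-th/9606139.
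\bibitem{TAYLOR} W. Taylor, {\it Adhering 0-branes to 6-branes and 8-branes}, hep-th/9705116.
\bibitem{WITTEN} E. Witten, {\it BPS bound states of D0-D6 and D0-D8 systems in a B-field}, hep-th/0012054.
\bibitem{DHM} J. Dadok and R. Harvey, Duke Math. J. {\bf 50} (1983) 1231; R. Harvey and F. Morgan, Indiana Univ. Math. J. {\bf 35} (1986) 145.
\bibitem{KK} R. Kallosh and B. Kol, {\it E(7) symmetric area of the black hole horizon}, hep-th/9602014.
\bibitem{SHV} S. L. Shatashvili and C. Vafa, {\it Superstrings and manifolds of exceptional holonomy}, hep-th/9407025.
\bibitem{PZ} V. B. Petkova and J.-B. Zuber, {\it Generalised twisted partition functions}, hep-th/0011021.
\end{thebibliography}

\end{document}
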